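\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[CLT for Hawkes Processes with Long Memory or Strong Interaction]{Central Limit Theorem for Nonlinear Hawkes Processes with Long Memory or Strong Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a functional central limit theorem and Strassen's invariance principle for stationary nonlinear Hawkes processes under the contraction condition of Br\'emaud and Massouli\'e alone, with no sign, monotonicity or moment assumption on the exciting function. We then remove the contraction condition. For a rate function with an arbitrary Lipschitz constant and subcritical growth, both results hold if the exciting function has a finite first moment. If the square root of the rate function is also Lipschitz, they hold for exciting functions decaying like $t^{-\beta}$ for any $\beta>3/2$. In these two cases the process may also start from an empty history, and for that statement the exponent $3/2$ is optimal. The limiting variance is always positive.
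\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

In the point processes introduced by Hawkes \cite{Hawkes}, each event changes the rate of all later events. Applications often call for two features. One is long memory, as in the power-law kernels of seismology and finance. The other is a strong nonlinear response, such as the steep saturating rates and strong inhibition used for neurons.

The central limit theorem of Zhu \cite{Zhu} for nonlinear Hawkes processes excludes both, since it needs a kernel with a finite first moment and a contractive dynamics. We show that either of these two assumptions can be dropped. We also show that both can be dropped together under a square-integrability condition. No monotonicity is needed.

\subsection{Nonlinear Hawkes Processes}

Let $N$ be a simple point process on $\R$, let $\F_t$ be the $\sigma$-algebra generated by its restriction to $(-\infty,t]$, and put $N_t=N(0,t]$. Fix a \emph{rate function} $\lambda:\R\to[0,\infty)$ and an integrable \emph{exciting function} $h:(0,\infty)\to\R$. We call $N$ a Hawkes process if it has the $\F_t$-intensity
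\begin{equation}\label{dynamics}
\lambda_t=\lambda\left(\int_{(-\infty,t)}h(t-s)N(ds)\right).
\end{equation}
By a \emph{stationary version} we mean a stationary solution of \eqref{dynamics} with $\mu:=\E[N(0,1]]<\infty$.

Br\'emaud and Massouli\'e \cite[Theorem 1]{BM} proved that if $\lambda$ is $\alpha$-Lipschitz and $\alpha\|h\|_{L^1}<1$, then there is a stationary version, unique in law. They construct it as an adapted functional of a Poisson process on $\R\times\R_+$. Hence $\F_{-\infty}=\bigcap_t\F_t$ is trivial in this case.

\subsection{Limit Theorems for Hawkes Processes}

The linear case, $\lambda(x)=\nu+x$ and $h\geq0$, is well understood. See Hawkes and Oakes \cite{HO} for the cluster representation, and Bacry et al.\ \cite{Bacry} and Horst and Xu \cite{HX} for functional limit theorems.

In the nonlinear case, Zhu \cite{Zhu} proved the functional central limit theorem and Strassen's invariance principle for $N_t-\mu t$. He assumed that $\lambda$ is positive and increasing, that $h$ is positive and decreasing, and that
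\begin{equation}\label{old}
\alpha\|h\|_{L^1}<1\qquad\text{and}\qquad\int_0^\infty t|h(t)|dt<\infty.
\end{equation}
Coutin, Massat and R\'eveillac \cite{CMR} and Massat \cite{Massat} obtained quantitative Gaussian approximations. The functional theorem in \cite{Massat} needs no monotonicity, but it keeps \eqref{old} and concerns the martingale $N_t-\int_0^t\lambda_sds$. Wang and Zhu \cite{WZ} recently proved moderate deviations for $N_t-\mu t$, and showed that the limiting variance is at least $\mu$. They assume \eqref{old}, monotonicity and sublinear growth of $\lambda$.

Outside the contractive regime, the central limit theorems we know of rely on regeneration. Costa et al.\ \cite{CGMT} and Cattiaux, Colombani and Costa \cite{CCC} treat $\lambda(x)=(\nu+x)^+$ with a signed, compactly supported $h$. Raad \cite{Raad} allows unbounded support, for increasing $\lambda$ which is bounded or satisfies $\alpha\|h^+\|_{L^1}<1$. He requires more than a first moment of the decreasing envelope of $|h|$.

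For chains of infinite order in discrete time, square summability of the variations is the threshold for uniqueness \cite{JO,BHS}. This suggested condition (C) below. The use of Hellinger bounds and block couplings comes from that literature \cite{JO,JOP,GT}.

\subsection{Main Results}

We write $x^{\pm}=\max(\pm x,0)$.

\begin{assumption}\label{A}
The function $h$ is integrable, $\lambda$ is $\alpha$-Lipschitz, and $\lambda(0)>0$. There are $a,b_+,b_-\geq0$ such that
\begin{equation}\label{growth}
\lambda(x)\leq a+b_+x^++b_-x^-\quad(x\in\R),\qquad
\rho:=b_+\|h^+\|_{L^1}+b_-\|h^-\|_{L^1}<1.
\end{equation}
Moreover, at least one of the following holds.
\begin{itemize}
\item[(A)] $\alpha\|h\|_{L^1}<1$.
\item[(B)] $\int_0^\infty t|h(t)|dt<\infty$.
\item[(C)] $\sqrt{\lambda}$ is Lipschitz, and $|h|\leq\bar h$ for some nonincreasing integrable function $\bar h$ with $\int_0^\infty t^2\bar h(t)^2dt<\infty$.
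\end{itemize}
\end{assumption}

Under (A), condition \eqref{growth} holds automatically, with $b_\pm=\alpha$. Under (B) and (C), the constant $\alpha$ is arbitrary. If $\lambda$ is bounded or sublinear, \eqref{growth} holds for every integrable $h$. For $\lambda(x)=(\nu+x)^+$ it reads $\|h^+\|_{L^1}<1$, so the inhibition may be arbitrarily strong.

The function $\sqrt\lambda$ is Lipschitz whenever $\inf\lambda>0$, and also for the logistic and softplus rates. The condition on $h$ in (C) holds if $h$ is bounded and $h(t)=O(t^{-3/2}/\log t)$.

\begin{theorem}\label{CLT}
Under Assumption \ref{A}, there is a stationary version $N$ of \eqref{dynamics}. It is ergodic and unique in law. As $t\to\infty$,
\begin{equation}\label{conv}
\frac{N_{\cdot t}-\cdot\mu t}{\sqrt t}\to\sigma B(\cdot)
\end{equation}
weakly in $D[0,1]$ with the Skorokhod topology, where $B$ is a standard Brownian motion and
\begin{equation}\label{sigma}
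\sigma^2=\operatorname{Var}(N(0,1])+2\sum_{j=1}^\infty\operatorname{Cov}(N(0,1],N(j,j+1]).
\end{equation}
The series converges absolutely, and $0<\sigma<\infty$.
\end{theorem}

The same hypotheses give an almost sure approximation.

\begin{theorem}\label{LIL}
Under Assumption \ref{A}, the stationary version can be defined together with a standard Brownian motion $B$ so that
\[
N_t-\mu t-\sigma B(t)=o\big(\sqrt{t\log\log t}\big)\quad\text{a.s.}
\]
In particular, Strassen's invariance principle holds. Almost surely, along every sequence $t\to\infty$ the functions
\[
s\mapsto\frac{N_{st}-\mu st}{\sqrt{2\sigma^2t\log\log t}},\qquad s\in[0,1],
\]
have a uniformly convergent subsequence. The set of all their limit points consists of the absolutely continuous $g$ with $g(0)=0$ and $\int_0^1g'(s)^2ds\leq1$.
\end{theorem}

Under (B) or (C), stationarity is not needed.

\begin{theorem}\label{initial}
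Suppose Assumption \ref{A} holds with (B) or (C). Start the process at time $0$ from a configuration $\omega$ on $(-\infty,0]$ with $\omega[-r,0]=O(r)$ as $r\to\infty$, for instance the empty one. Then the total variation distance between its law on $(t,\infty)$ and that of the stationary version tends to $0$ as $t\to\infty$. The convergence \eqref{conv} and Strassen's invariance principle hold with the same $\mu$ and $\sigma$.
\end{theorem}

\begin{remark}
The strict inequalities in \eqref{growth} and (A) are needed. For $\lambda(x)=1+x^+$ and $h\geq0$ with $\|h\|_{L^1}=1$, a stationary version would satisfy $\mu=1+\mu$.

The exponent $3/2$ is optimal in Theorem \ref{initial}, because of a bias that is familiar in the linear case \cite{Bacry,HX}. Take $\lambda(x)=1+x^+$ and $h(t)=\frac14(1+t)^{-3/2}$, so that $\mu=2$, and start from the empty history. Let $H(t)=\int_t^\infty h$. The function $y(t)=\mu-\E[\lambda_t]$ solves $y=\mu H+h*y$, so $y\geq\mu H$ and
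\[
\mu t-\E[N_t]\geq2(\sqrt{1+t}-1).
\]
The cluster representation gives $\operatorname{Var}(N_t)=O(t)$. If $(N_t-\mu t)/\sqrt t$ had a centered Gaussian limit, it would be tight with bounded variance, hence bounded in $L^2$. Its mean would then tend to $0$, which is a contradiction.
\end{remark}

\begin{remark}
The example above does not concern the stationary version, to which case (A) applies. We do not know whether the exponent $3/2$ is optimal in Theorem \ref{CLT} when $\alpha\|h\|_{L^1}\geq1$. Nor do we know whether the condition on $\sqrt\lambda$ can be removed from (C).
\end{remark}

\section{Proofs}

We verify Hannan's condition, quoted in Theorem \ref{Hannan}. It asks that a local change of the past have a summable effect on the expected future counts. Under (A), this follows from the Poisson embedding of \cite{BM}; see also \cite{Zhu,WZ} for response bounds of this type.

Under (B) and (C), the Poisson embedding gives no contraction, and we find one at a large time scale $m$ instead. Two copies of the process can be made to agree after a time of order $m$ (Lemma \ref{merge}). Once they have agreed for a further time $m$, their earlier discrepancies have little effect (Lemma \ref{remote}). These facts yield a self-bounding inequality for the total effect (Lemma \ref{key}). Lemma \ref{positive} shows that $\sigma>0$.

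In the following theorem, the weak invariance principle is from \cite{Hannan} and \cite[Corollary 2]{DMV}, and the almost sure one is due to Cuny \cite{Cuny}.

\begin{theorem}\label{Hannan}
Let $(\F_n)_{n\in\mathbb Z}$ be a stationary filtration of an invertible ergodic system. Let $(X_n)$ be a stationary, adapted, square integrable sequence with $\E[X_0|\F_{-\infty}]=0$. Put $\Pi_iX=\E[X|\F_i]-\E[X|\F_{i-1}]$ and assume
\begin{equation}\label{hannan}
\sum_{n\geq0}\|\Pi_0X_n\|_2<\infty.
\end{equation}
Let $D_i=\sum_{n\geq i}\Pi_iX_n$, $\sigma^2=\E[D_0^2]$ and $S_n=X_1+\dots+X_n$. Then $\sigma^2=\sum_{n\in\mathbb Z}\E[X_0X_n]$, the series converging absolutely, and $S_{[n\cdot]}/\sqrt n\to\sigma B(\cdot)$ weakly in $D[0,1]$. On an extension of the probability space there is a Brownian motion $B$ with $S_n-\sigma B(n)=o(\sqrt{n\log\log n})$ a.s.
\end{theorem}

We fix some notation. For $f$ locally integrable on $[0,\infty)$, let $\PP^f$ be the law of the point process on $(0,\infty)$ with intensity
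\[
\lambda_t=\lambda\left(f(t)+\int_{(0,t)}h(t-s)N(ds)\right).
\]
Put $k=b_+h^++b_-h^-$ and $b=\max(b_+,b_-)$. By \eqref{growth}, $\|k\|_{L^1}=\rho<1$ and
\begin{equation}\label{dom}
\lambda_t\leq a+b|f(t)|+\int_{(0,t)}k(t-s)N(ds).
\end{equation}
A process obeying such a bound has locally integrable mean intensity, so it does not explode. We use two standard facts \cite{Jacod,DVJ}. The intensity determines the law. On $(0,T]$, a nonexplosive process with intensity $\lambda_t$ has the density
\[
\mathcal L(\lambda_\cdot)=\prod_{\tau\in N,\ \tau\leq T}\lambda_\tau\cdot\exp\int_0^T(1-\lambda_t)dt
\]
with respect to the unit Poisson process.

A \emph{history} is a locally finite counting measure $\omega$ on $(-\infty,0]$ such that $\bar f_\omega(t)=\int|h(t-s)|\omega(ds)$ is locally integrable on $[0,\infty)$. We set
\[
f_\omega(t)=\int h(t-s)\omega(ds),\qquad\PP^\omega=\PP^{f_\omega},\qquad u_n(\omega)=\E^\omega[N(n-1,n]]\quad(n\geq1).
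\]
The history at time $t$, denoted $\omega_t$, is $\omega+N|_{(0,t]}$ translated by $-t$. Given the path up to a finite stopping time $S$, the translated future has law $\PP^{\omega_S}$. Finally, $H(t)=\int_t^\infty|h|$. Constants $C$ may change from line to line, and never depend on a history, a time or the scale $m$.

\begin{proof}[Proof of Theorem \ref{CLT}]
The stationary version exists, is unique, and has trivial $\F_{-\infty}$. This is \cite{BM} under (A), and Lemma \ref{stationary} under (B) or (C). In particular, the unit shift is ergodic. By Lemma \ref{moments}, $X_n=N(n-1,n]-\mu$ has an exponential moment.

Let $\omega$ be the history of $N$ at time $0$, and let $\omega'$ be a copy of $\omega$ which is conditionally independent of it given $\F_{-1}$. The two agree on $(-\infty,-1]$. For $n\geq1$ we have $\Pi_0X_n=\E[u_n(\omega)-u_n(\omega')\mid\omega]$. So \eqref{hannan} follows from
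\begin{equation}\label{goal}
\sum_{n\geq1}\|u_n(\omega)-u_n(\omega')\|_2<\infty.
\end{equation}
Under (B) or (C), this is part of Lemma \ref{key}.

Assume (A), and let $\psi=\sum_{i\geq1}\alpha^i|h|^{*i}$, an integrable function. For any two histories $\omega,\omega'$, construct processes with laws $\PP^\omega$ and $\PP^{\omega'}$ by thinning the same Poisson process \cite{BM}. Their discrepancies have mean density $g(t)=\E|\lambda_t-\lambda_t'|$. This function is locally integrable and satisfies
\[
g\leq\alpha|f_\omega-f_{\omega'}|+\alpha|h|*g.
\]
Iterating gives $g(t)\leq\int\psi(t-s)|\omega-\omega'|(ds)$ for a.e.\ $t$. Hence
\begin{equation}\label{contraction}
|u_n(\omega)-u_n(\omega')|\leq\int\left(\int_{n-1}^n\psi(t-s)dt\right)|\omega-\omega'|(ds).
\end{equation}
The $n$th term of \eqref{goal} is therefore at most $2\|N(0,1]\|_2\int_{n-1}^{n+1}\psi$, and \eqref{goal} follows.

Theorem \ref{Hannan} now applies in all three cases. By the exponential moment and the Borel--Cantelli lemma,
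\begin{equation}\label{interp}
\max_{1\leq j\leq n}N(j-1,j]=O(\log n)\quad\text{a.s.}
\end{equation}
So we may pass from integer to real times, which gives \eqref{conv} and \eqref{sigma}. Lemma \ref{positive} gives $\sigma>0$.
\end{proof}

The first two lemmas hold in all three cases.

\begin{lemma}\label{moments}
There are $\theta>0$ and $A_0<\infty$ with the following properties.
\begin{itemize}
\item[(i)] Suppose $c\geq0$ and $\int_J|f|\leq|J|+c$ for every interval $J\subset(0,\infty)$. Then $\E^f[e^{2\theta N(I)}]\leq e^{2\theta A_0(|I|+c)}$ for every bounded interval $I\subset(0,\infty)$.
\item[(ii)] Every stationary version satisfies $\E[e^{2\theta N(I)}]\leq e^{2\theta A_0|I|}$ for every bounded interval $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\gamma>1$ with $\gamma\rho<1$. Then choose $\theta>0$ so that $e^x-1\leq\gamma x$ for $0\leq x\leq2\theta/(1-\gamma\rho)$. With $k^{*0}=\delta_0$, define
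\[
\varphi(t)=2\theta\sum_{i\geq0}\gamma^i\int 1_I(t+u)k^{*i}(du),\qquad t\in\R.
\]
Then $0\leq\varphi\leq2\theta/(1-\gamma\rho)$, $\varphi$ vanishes to the right of $I$, and
\[
\varphi(t)=2\theta1_I(t)+\gamma\int_0^\infty k(u)\varphi(t+u)du.
\]
Put $\nu=a+b|f|$. By \eqref{dom},
\[
\int_0^\infty(e^{\varphi(t)}-1)\lambda_tdt\leq\gamma\int_0^\infty\varphi\nu+\int_{(0,\infty)}(\varphi-2\theta1_I)dN.
\]
The exponential supermartingale $\exp\{\int\varphi dN-\int(e^\varphi-1)\lambda_tdt\}$ has mean at most $1$. Therefore
\begin{equation}\label{super}
\E^f\left[\exp\left\{2\theta N(I)-\gamma\int_0^\infty\varphi\nu\right\}\right]\leq1.
\end{equation}
Since $\int_0^\infty\varphi\nu\leq2\theta(1-\gamma\rho)^{-1}(a+b)(|I|+c)$, part (i) holds with $A_0=\gamma(a+b)/(1-\gamma\rho)$.

For (ii), apply \eqref{super} from time $-T$, conditionally on $\F_{-T}$, with $\nu_T(t)=a+b\int_{(-\infty,-T]}|h(t-s)|N(ds)$. By dominated convergence,
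\[
\E\int_{-T}^\infty\varphi\,(\nu_T-a)=b\mu\int_{-T}^\infty\varphi(t)H(t+T)dt\to0\qquad(T\to\infty).
\]
Since $\int_\R\varphi=2\theta|I|/(1-\gamma\rho)$, Fatou's lemma gives (ii).
\end{proof}

\begin{lemma}\label{TV}
Let $0<T\leq\infty$ and $\delta=|f-f'|$. Let $v$ be the total variation distance between $\PP^f$ and $\PP^{f'}$ on $(0,T]$. Then
\[
v\leq1-\exp\left\{-\alpha\int_0^T\delta\right\}.
\]
If $\sqrt\lambda$ is $\alpha'$-Lipschitz, then also
\[
v^2\leq1-\exp\left\{-\alpha'^2\int_0^T\delta^2\right\}.
\]
\end{lemma}

\begin{proof}
It suffices to take $T<\infty$. Evaluate the two intensities $\lambda_t,\lambda_t'$ on the same path. Then $|\lambda_t-\lambda'_t|\leq\alpha\delta(t)$, and in the second case $|\sqrt{\lambda_t}-\sqrt{\lambda'_t}|\leq\alpha'\delta(t)$. Hence
\begin{align*}
\mathcal L(\lambda_\cdot)\wedge\mathcal L(\lambda'_\cdot)&\geq\mathcal L(\lambda_\cdot\wedge\lambda'_\cdot)\,e^{-\alpha\int_0^T\delta},\\
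\sqrt{\mathcal L(\lambda_\cdot)\mathcal L(\lambda'_\cdot)}&\geq\mathcal L\big(\sqrt{\lambda_\cdot\lambda'_\cdot}\big)\,e^{-\frac12\alpha'^2\int_0^T\delta^2}.
\end{align*}
The intensities on the right obey a bound of the form \eqref{dom}, so their densities integrate to $1$. The left sides integrate to $1-v$ and to at most $\sqrt{1-v^2}$, respectively.
\end{proof}

In Lemmas \ref{load}--\ref{key} we assume (B) or (C). Fix $A\geq2A_0+1$; constants may depend on $A$. Define the \emph{load} of a configuration $\omega$ on $(-\infty,0]$ by
\[
R(\omega)=\sup_{r\geq0}\big(\omega[-r,0]-Ar\big)\geq0.
\]
This is the workload of a queue served at rate $A$. For nonincreasing $g\geq0$, integration over the level sets of $g$ gives $\int g(-s)\omega(ds)\leq R(\omega)g(0)+A\int_0^\infty g$. With $\bar H(t)=\int_t^\infty\bar h$, it follows that
\begin{equation}\label{field}
\begin{aligned}
\int_t^\infty\bar f_\omega&\leq R(\omega)H(t)+A\int_t^\infty H&&\text{under (B)},\\
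\bar f_\omega(t)&\leq R(\omega)\bar h(t)+A\bar H(t)&&\text{under (C)}.
\end{aligned}
\end{equation}
Under (B) we have $H\in L^1$. Under (C), Hardy's inequality gives $\int\bar H^2\leq4\int t^2\bar h^2<\infty$, and $A\bar H\leq1+A^2\bar H^2$. In both cases, therefore,
\begin{equation}\label{window}
\int_J\bar f_\omega\leq|J|+C(1+R(\omega))\quad\text{for every interval }J\subset(0,\infty).
\end{equation}

\begin{lemma}\label{load}
Let $R=R(\omega)<\infty$ and $|f|,|f'|\leq\bar f_\omega$. Let $(N,N')$ be any coupling of $\PP^f$ and $\PP^{f'}$. Put
\[
\Xi=N+N',\qquad Y_t=\sup_{0\leq s\leq t}\big(\Xi[s,t]-A(t-s)\big).
\]
Then, for all bounded intervals $I\subset(0,\infty)$ and all $t\geq0$,
\[
\E[e^{\theta\Xi(I)}]\leq e^{\theta(A-1)|I|+C(1+R)},\qquad\E[e^{\theta Y_t}]\leq e^{C(1+R)}.
\]
For any history $\zeta$, the load of $\zeta+\Xi|_{(0,t]}$ translated by $-t$ is at most $R(\zeta)+Y_t$.

If $\zeta,\zeta'$ are random histories, each distributed as the past of a stationary version, then $\E[e^{\theta R(\zeta+\zeta')}]\leq C$.
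\end{lemma}

\begin{proof}
The first bound follows from \eqref{window}, Lemma \ref{moments}(i) and the Cauchy--Schwarz inequality. Since $Y_t\leq\max_{i\geq1}(\Xi[t-i,t]-A(i-1))$, we get
\[
\E[e^{\theta Y_t}]\leq\sum_{i\geq1}e^{\theta A-\theta i+C(1+R)},
\]
which gives the second. For the bound on the load, split an interval $[s,t]$ at $0$. The last assertion is proved like the bound on $Y_t$, using Lemma \ref{moments}(ii).
\end{proof}

Let $v_t(\omega,\omega')$ be the total variation distance between the restrictions of $\PP^\omega$ and $\PP^{\omega'}$ to $(t,\infty)$. The next proof is a Doeblin-type argument of repeated coupling attempts.

\begin{lemma}\label{merge}
There is a nonincreasing function $\Delta$, with $\Delta(t)\to0$ as $t\to\infty$, such that
\begin{equation}\label{mergeineq}
v_t(\omega,\omega')\leq e^{C(1+R(\omega+\omega'))-\theta t/2}+\Delta(t/2).
\end{equation}
\end{lemma}

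\begin{proof}
Define $\Delta(t)=\sup\{v_t(\omega,\omega'):R(\omega+\omega')=0\}$. We first prove \eqref{mergeineq}. Run the two processes independently. Put $R=R(\omega+\omega')$, and let
\[
\Gamma(t)=R+\Xi(0,t]-At,\qquad S=\inf\{t\geq0:\Gamma(t)\leq0\}.
\]
As $\Gamma$ jumps only upwards, on $\{S<\infty\}$ we have $\Gamma(S)=0$ and $\Gamma\geq0$ on $[0,S]$. For $0<s\leq S$,
\[
\Xi[s,S]-A(S-s)=\Gamma(S)-\Gamma(s-)\leq0.
\]
For $s\leq0$,
\[
(\omega+\omega')[s,0]+\Xi(0,S]-A(S-s)\leq\Gamma(S)=0.
\]
Thus $R(\omega_S+\omega'_S)=0$. Conditioning at time $S$ gives $v_t(\omega,\omega')\leq\PP(S>t/2)+\Delta(t/2)$. By Lemma \ref{load},
\[
\PP(S>t/2)\leq\PP(\Gamma(t/2)>0)\leq e^{C(1+R)-\theta t/2}.
\]
This proves \eqref{mergeineq}.

It remains to show that $\Delta_\infty=\lim_t\Delta(t)$ is zero. Let $R(\omega+\omega')=0$. By \eqref{field}, the norm of $f_\omega-f_{\omega'}$ on $(\ell,\infty)$ is bounded and tends to $0$ as $\ell\to\infty$, uniformly in the pair. Here the norm is that of $L^1$ under (B), and of $L^2$ under (C).

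Couple the two processes maximally on $(0,\ell]$. By Lemma \ref{TV}, they agree there with probability at least some $p>0$, which depends neither on $\ell$ nor on the pair. If they agree, the same lemma gives $v_0(\omega_\ell,\omega'_\ell)\leq\eta(\ell)$, where $\eta(\ell)\to0$ uniformly in the pair. If they do not, we apply \eqref{mergeineq}. Hence
\[
v_{\ell+t}(\omega,\omega')\leq\eta(\ell)+(1-p)\Delta(t/2)+\E\left[1\wedge e^{C(1+Y_\ell)-\theta t/2}\right].
\]
By Lemma \ref{load}, the last term tends to $0$ as $t\to\infty$, uniformly in the pair. So $\Delta_\infty\leq\eta(\ell)+(1-p)\Delta_\infty$. Letting $\ell\to\infty$ gives $\Delta_\infty=0$.
\end{proof}

\begin{lemma}\label{stationary}
There is a stationary version. It is unique in law, and $\F_{-\infty}$ is trivial. If $R(\omega)<\infty$, the total variation distance on $(t,\infty)$ between $\PP^\omega$ and the stationary law tends to $0$.
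\end{lemma}

\begin{proof}
Let $Q_t$ be the law of $N(t+\cdot)$ on $(0,\infty)$ under $\PP^\emptyset$. The distance between $Q_{s+t}$ and $Q_t$ is at most $\E^\emptyset[v_t(\omega_s,\emptyset)]$. By Lemmas \ref{load} and \ref{merge}, this tends to $0$ as $t\to\infty$, uniformly in $s$. So $Q_t$ converges in total variation to a shift-invariant law $Q$, which extends to a stationary law on $\R$. By Lemma \ref{moments}(i), Jensen's inequality and Fatou's lemma, the mean measures of $Q_t$ and $Q$ are at most $A_0$ times Lebesgue measure.

We check \eqref{dynamics}. Let $s<s'$, and let $V$ be a function of $N|_{(s-\ell_0,s]}$ with $|V|\leq1$. For $\ell\geq\ell_0$ put
\[
W_\ell=V\cdot\left(N(s,s']-\int_s^{s'}\lambda\left(\int_{(u-\ell,u)}h(u-w)N(dw)\right)du\right).
\]
Under $\PP^\emptyset$ shifted by a large $t$, we have $|\E[W_\ell]|\leq\alpha A_0(s'-s)H(\ell)$. Also $|W_\ell|$ is at most a constant times $1+N(s-\ell,s']$, which is uniformly integrable by Lemma \ref{moments}(i). So the same inequality holds for the limit law. Letting $\ell\to\infty$ shows that the limit has the intensity \eqref{dynamics}.

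If $R(\omega)<\infty$, then $v_t(\omega,\emptyset)\to0$. So the law of $N(t+\cdot)$ under $\PP^\omega$ converges to $Q$ in total variation. By Lemma \ref{load}, this applies to almost every past $\omega$ of any stationary version. Uniqueness follows. It also follows that every event of $\F_{-\infty}$ is independent of $N|_{(s,\infty)}$ for every $s$, so $\F_{-\infty}$ is trivial.
\end{proof}

We now measure the effect of changing the recent past. For real $m\geq1$, say that a pair of histories has \emph{size at most} $m$ if
\[
R(\omega+\omega')\leq m\qquad\text{and}\qquad\omega=\omega'\text{ on }(-\infty,-m).
\]
For $n\geq1$, let $d_n(m)$ be the supremum of $|u_n(\omega)-u_n(\omega')|$ over such pairs. It is nondecreasing in $m$. By \eqref{window} and Lemma \ref{moments}(i),
\begin{equation}\label{apriori}
d_n(m)\leq Cm.
\end{equation}
For integers $m\geq1$ and $n\in\mathbb Z$, define
\[
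d_n^*(m)=
\begin{cases}
\sum_{i\geq0}8^{-i}d_n(2^im)&\text{if }n\geq1,\\
m&\text{if }-m<n\leq0,\\
0&\text{if }n\leq-m.
\end{cases}
\]
Suppose a random variable $Z\geq1$ satisfies $\E[e^{\theta Z/2}]\leq e^{C_0m}$. Then $\PP(Z>2^{i-1}m)\leq C2^{-12i}$ for $i\geq1$, where $C$ depends on $C_0$ but not on $m$. Splitting according to the dyadic range of $Z/m$ gives
\begin{equation}\label{random}
\|d_n(Z)\|_4\leq Cd_n^*(m)\qquad(n\geq1).
\end{equation}
Finally, put
\[
\kappa(r)=\int_r^\infty t|h(t)|dt\quad\text{under (B)},\qquad\kappa(r)=\sup_{t\geq r}t^{3/2}\bar h(t)\quad\text{under (C)}.
\]
In both cases $\kappa(r)\to0$ as $r\to\infty$. Under (C), this holds because $t^3\bar h(t)^2\leq8\int_{t/2}^ts^2\bar h(s)^2ds$.

\begin{lemma}\label{remote}
Fix $q\in(0,1]$. For every integer $m\geq1$ and every $r\geq qm$ there are numbers $\varepsilon_j=\varepsilon_j(m,r)\geq0$ with
\begin{equation}\label{epssum}
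\sum_{j\geq0}\varepsilon_j^{3/4}\leq C_q\,\kappa(r)^{3/4}
\end{equation}
and with the following property. Suppose $R(\omega+\omega')\leq m$, and suppose $\omega,\omega'$ differ by at most $m$ points, all in $[-r-m,-r]$. Then for all $n\geq1$,
\begin{equation}\label{remoteineq}
|u_n(\omega)-u_n(\omega')|\leq C\sum_{j\geq0}\varepsilon_j^{3/4}\,d^*_{n-(j+1)m}(m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=|f_\omega-f_{\omega'}|$ and $I_j=(jm,(j+1)m]$. Note that $r+jm\geq q(j+1)m$.

Under (B), we have
\[
\alpha\int_{I_j}\delta\leq\varepsilon_j:=\alpha m\int_{r+jm}^{r+(j+2)m}|h|,\qquad\sum_j(j+1)\varepsilon_j\leq\frac{2\alpha}{q}\kappa(r).
\]
H\"older's inequality gives $\sum\varepsilon_j^{3/4}\leq(\sum(j+1)\varepsilon_j)^{3/4}(\sum(j+1)^{-3})^{1/4}$, and \eqref{epssum} follows.

Under (C), we have $\delta(t)\leq m\bar h(r+t)$. With $\alpha'$ the Lipschitz constant of $\sqrt\lambda$,
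\[
\alpha'\|\delta\|_{L^2(I_j)}\leq\varepsilon_j:=\alpha'm^{3/2}\bar h(r+jm)\leq\alpha'q^{-3/2}\kappa(r)(j+1)^{-3/2}.
\]
This gives \eqref{epssum}, since $\sum(j+1)^{-9/8}<\infty$.

We now replace $f_\omega$ by $f_{\omega'}$ one block at a time. Let $f_j$ equal $f_{\omega'}$ on $(0,jm]$ and $f_\omega$ afterwards. Then
\[
u_n(\omega')-u_n(\omega)=\sum_{j\geq0:\ jm<n}T_j,\qquad T_j=\E^{f_{j+1}}[N(n-1,n]]-\E^{f_j}[N(n-1,n]].
\]
The laws $\PP^{f_j}$ and $\PP^{f_{j+1}}$ coincide on $(0,jm]$. Given a common path up to time $jm$, their conditional laws on $I_j$ are within $\varepsilon_j$ in total variation, by Lemma \ref{TV}. So there is a coupling $(N,N')$ on $(0,(j+1)m]$ such that $N=N'$ on $(0,jm]$ and $\PP(N\neq N')\leq\varepsilon_j$. Lemma \ref{load} applies to it, with the history $\omega+\omega'$.

If $jm<n\leq(j+1)m$, H\"older's inequality gives
\[
|T_j|\leq\varepsilon_j^{3/4}\|\Xi(n-1,n]\|_4\leq C\varepsilon_j^{3/4}m.
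\]

Suppose $n>(j+1)m$, and put $n'=n-(j+1)m$. After time $(j+1)m$, both $f_j$ and $f_{j+1}$ equal $f_\omega$. So $T_j=\E[u_{n'}(\zeta')-u_{n'}(\zeta)]$, where $\zeta$ and $\zeta'$ are $\omega+N$ and $\omega+N'$ translated by $-(j+1)m$. These histories agree on $(-\infty,-m]$. Since $R(2\omega)\leq R(\omega+\omega')+m\leq2m$, the pair has size at most $Z=2m+Y_{(j+1)m}$. By Lemma \ref{load} and \eqref{random},
\[
|T_j|\leq\E\big[1_{N\neq N'}\,d_{n'}(Z)\big]\leq C\varepsilon_j^{3/4}d^*_{n'}(m).
\]
Summing over $j$ proves \eqref{remoteineq}.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{key}
There are an integer $M$ and a constant $K$ such that
\begin{equation}\label{keyineq}
\sum_{n\in\mathbb Z}d_n^*(m)\leq Km^2\qquad\text{for all integers }m\geq M.
\end{equation}
Consequently, \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $M$ be an integer to be chosen later. For an integer $T\geq1$, put
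\[
K_T=\sup_{m\geq M}\ m^{-2}\sum_{n=1}^Td_n(m),
\]
where $m$ runs over integers. By \eqref{apriori}, $K_T<\infty$. By the definition of $d^*_n$,
\begin{equation}\label{starsum}
\sum_{n\leq T}d_n^*(m)\leq(2K_T+1)m^2\qquad(m\geq M).
\end{equation}
The constants below do not depend on $M$ or $T$.

By Lemma \ref{merge}, there are an integer $L\geq1$ and a function $\eta(m)\to0$ such that $v_{Lm}(\omega,\omega')\leq\eta(m)$ for every pair of size at most $m$. Fix such a pair, and let $t_*=(L+1)m$. Couple the two processes maximally on $(Lm,t_*]$, and extend the coupling to $(0,t_*]$ using their conditional laws. Put $\zeta=\omega_{t_*}$ and $\zeta'=\omega'_{t_*}$. For $n>t_*$,
\begin{equation}\label{markov}
u_n(\omega)-u_n(\omega')=\E\big[u_{n-t_*}(\zeta)-u_{n-t_*}(\zeta')\big].
\end{equation}
This identity involves only the marginal laws, so the coupling need not be adapted.

Define
\[
Z=(L+2)m+R(\zeta+\zeta')+(\omega+\omega')[-m,0]+\Xi(0,t_*].
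\]
The pair $(\zeta,\zeta')$ has size at most $Z$, and differs by at most $Z$ points. We have $R(\zeta+\zeta')\leq m+Y_{t_*}$ and $(\omega+\omega')[-m,0]\leq(1+A)m$. So Lemma \ref{load} gives $\E[e^{\theta Z/2}]\leq e^{Cm}$. Hence there is an integer constant $C_1\geq L+2$ with $\PP(Z>C_1m)\leq e^{-m}$.

Put $m'=C_1m$ and
\[
G=\{N=N'\text{ on }(Lm,t_*]\}\cap\{Z\leq m'\}.
\]
Then $\PP(G^c)\leq\eta(m)+e^{-m}$. On $G$, the histories $\zeta,\zeta'$ differ only in $[-(L+2)m,-m]$. So Lemma \ref{remote} applies to them, at scale $m'$, with $r=m$ and $q=1/C_1$. On $G^c$ we use H\"older's inequality and \eqref{random}. From \eqref{markov} we get, for $n>t_*$,
\[
d_n(m)\leq C\big(\eta(m)+e^{-m}\big)^{3/4}d^*_{n-t_*}(m)+C\sum_{j\geq0}\varepsilon_j(m',m)^{3/4}\,d^*_{n-t_*-(j+1)m'}(m').
\]
Here we have taken the supremum over the pair, on which the right side does not depend.

Now sum over $n\leq T$, using \eqref{apriori} for $n\leq t_*$. By \eqref{epssum} and \eqref{starsum}, for $m\geq M$,
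\[
m^{-2}\sum_{n=1}^Td_n(m)\leq C+C\Big[\big(\eta(m)+e^{-m}\big)^{3/4}+\kappa(m)^{3/4}\Big](2K_T+1).
\]
Choose $M$ so large that the coefficient of $2K_T+1$ is at most $1/4$ for all $m\geq M$. Then $K_T\leq C+\frac14+\frac12K_T$. As $K_T$ is finite, it is bounded uniformly in $T$, and \eqref{starsum} gives \eqref{keyineq}.

The pair in \eqref{goal} has size at most $Z=1+R(\omega+\omega')$, and $\E[e^{\theta Z}]<\infty$ by Lemma \ref{load}. By \eqref{random}, the $n$th term of \eqref{goal} is at most $Cd_n^*(M)$, which is summable.
\end{proof}

We return to the general case. The proof of nondegeneracy in \cite{Zhu} uses monotonicity, so we need a different one.

\begin{lemma}\label{positive}
Under Assumption \ref{A}, $\sigma>0$.
\end{lemma}

\begin{proof}
Suppose $\sigma=0$. In the notation of Theorem \ref{Hannan}, $D_i=0$ a.s.\ for all $i$. So for every integer $\ell\geq1$,
\begin{equation}\label{zero}
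\sum_{n\geq1}\big(\E[X_n|\F_\ell]-\E[X_n|\F_0]\big)=D_1+\dots+D_\ell=0\quad\text{a.s.}
\end{equation}
The series converges absolutely a.s., by \eqref{hannan}.

Construct two copies $N,N'$ of the stationary version as follows. They are equal on $(-\infty,0]$ and conditionally independent on $(0,1]$. Given their histories at time $1$, they are maximally coupled on $(1,\infty)$. Let $\omega_\ell,\omega_\ell'$ be their histories at time $\ell$. Subtracting the identities \eqref{zero} for the two copies gives
\begin{equation}\label{balance}
N(0,\ell]-N'(0,\ell]+\sum_{n\geq1}\big(u_n(\omega_\ell)-u_n(\omega'_\ell)\big)=0\quad\text{a.s.}
\end{equation}

Consider the event
\[
E=\{N(0,1]\neq N'(0,1]\}\cap\{N=N'\text{ on }(1,\infty)\}.
\]
Since $\lambda(0)>0$, the empty process does not solve \eqref{dynamics}, so $\mu>0$. Also
\[
\PP(N(0,1]=0\mid\F_0)=\exp\left\{-\int_0^1\lambda(f_{\omega_0}(t))dt\right\}>0\quad\text{a.s.}
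\]
Therefore $\PP(N(0,1]\neq N'(0,1])>0$. Let $U=N(0,1]+N'(0,1]$. Then $\|f_{\omega_1}-f_{\omega_1'}\|_{L^1}\leq U\|h\|_{L^1}$, so Lemma \ref{TV} gives $\PP(E)>0$. By \eqref{balance}, a.s.\ on $E$,
\begin{equation}\label{one}
\sum_{n\geq1}|u_n(\omega_\ell)-u_n(\omega'_\ell)|\geq1\qquad\text{for all }\ell\geq1.
\end{equation}
On $E$, however, $\omega_\ell$ and $\omega'_\ell$ differ by at most $U$ points, all in $(-\ell,-\ell+1]$.

Under (A), \eqref{contraction} bounds the sum in \eqref{one} by $U\int_{\ell-1}^\infty\psi$. This tends to $0$, a contradiction.

Under (B) or (C), Lemma \ref{load} provides an integer $m\geq M$ such that, for every $\ell$,
\[
\PP(U>m)+\PP\big(R(\omega_\ell+\omega'_\ell)>m\big)<\PP(E).
\]
For each $\ell>m$, Lemma \ref{remote} then applies, with $r=\ell-1$ and $q=1$, on a subset of $E$ of positive probability. On that subset, \eqref{keyineq} bounds the sum in \eqref{one} by $CKm^2\kappa(\ell-1)^{3/4}$. This is less than $1$ for large $\ell$, again a contradiction.
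\end{proof}

\begin{proof}[Proof of Theorem \ref{LIL}]
We have verified \eqref{hannan}, so Theorem \ref{Hannan} gives the approximation at integer times. It extends to real times by \eqref{interp} and the analogous bound for Brownian increments. Since $\sigma>0$, the second assertion follows from Strassen's theorem for Brownian motion \cite{Strassen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{initial}]
Choose $A$ so large that $R(\omega)<\infty$. The first assertion is then contained in Lemma \ref{stationary}. Hence, for each $\epsilon>0$, there are $t_0$ and a coupling with the stationary version under which the two processes agree on $(t_0,\infty)$ with probability at least $1-\epsilon$. On that event, the difference of their counting functions is bounded in time. As $\epsilon$ is arbitrary, \eqref{conv} and Strassen's invariance principle carry over.
\end{proof}

\begin{thebibliography}{99}

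\bibitem{Bacry} E. Bacry, S. Delattre, M. Hoffmann and J. F. Muzy, Some limit theorems for Hawkes processes and application to financial statistics, \emph{Stochastic Process. Appl.} 123 (2013), 2475--2499.

\bibitem{BHS} N. Berger, C. Hoffman and V. Sidoravicius, Non-uniqueness for specifications in $\ell^{2+\epsilon}$, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 1342--1352.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e, Stability of nonlinear Hawkes processes, \emph{Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{CCC} P. Cattiaux, L. Colombani and M. Costa, Limit theorems for Hawkes processes including inhibition, \emph{Stochastic Process. Appl.} 149 (2022), 404--426.

\bibitem{CGMT} M. Costa, C. Graham, L. Marsalle and V. C. Tran, Renewal in Hawkes processes with self-excitation and inhibition, \emph{Adv. in Appl. Probab.} 52 (2020), 879--915.

\bibitem{CMR} L. Coutin, B. Massat and A. R\'eveillac, Normal approximation of functionals of point processes: application to Hawkes processes, arXiv:2407.19806.

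\bibitem{Cuny} C. Cuny, A compact LIL for martingales in $2$-smooth Banach spaces with applications, \emph{Bernoulli} 21 (2015), 374--400.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vols. I and II, 2nd ed., Springer, 2003 and 2008.

\bibitem{DMV} J. Dedecker, F. Merlev\`ede and D. Voln\'y, On the weak invariance principle for non-adapted sequences under projective criteria, \emph{J. Theoret. Probab.} 20 (2007), 971--1004.

\bibitem{GT} C. Gallesco and D. Y. Takahashi, Mixing rates for potentials of non-summable variations, arXiv:2006.06824.

\bibitem{Hannan} E. J. Hannan, The central limit theorem for time series regression, \emph{Stochastic Process. Appl.} 9 (1979), 281--289.

\bibitem{Hawkes} A. G. Hawkes, Spectra of some self-exciting and mutually exciting point processes, \emph{Biometrika} 58 (1971), 83--90.

\bibitem{HO} A. G. Hawkes and D. Oakes, A cluster process representation of a self-exciting process, \emph{J. Appl. Probab.} 11 (1974), 493--503.

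\bibitem{HX} U. Horst and W. Xu, Functional limit theorems for Hawkes processes, arXiv:2401.11495.

\bibitem{Jacod} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.

\bibitem{JO} A. Johansson and A. \"Oberg, Square summability of variations of $g$-functions and uniqueness of $g$-measures, \emph{Math. Res. Lett.} 10 (2003), 587--601.

\bibitem{JOP} A. Johansson, A. \"Oberg and M. Pollicott, Unique Bernoulli $g$-measures, \emph{J. Eur. Math. Soc.} 14 (2012), 1599--1615.

\bibitem{Massat} B. Massat, Limit theorems for non linear (compound marked) Hawkes processes, arXiv:2601.18236.

\bibitem{Raad} M. B. Raad, Renewal time points for Hawkes processes, arXiv:1906.02036.

\bibitem{Strassen} V. Strassen, An invariance principle for the law of the iterated logarithm, \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964), 211--226.

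\bibitem{WZ} Y. Wang and L. Zhu, Moderate deviations for nonlinear Hawkes processes, arXiv:2609.10203.

\bibitem{Zhu} L. Zhu, Central limit theorem for nonlinear Hawkes processes, \emph{J. Appl. Probab.} 50 (2013), 760--771.

\end{thebibliography}

\end{document}
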